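\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\newcommand{\X}{\mathcal X}
\newcommand{\B}{\mathcal B}
\newcommand{\Lt}{\widetilde\Lambda}
\newcommand{\ah}{\widehat\alpha}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ex}{\mathbb E}

\title{Whittle-Type Estimates on the Unit Sphere\\ from Arbitrary Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Gaussian pseudo-maximum likelihood estimator of the spectral index of an isotropic Gaussian field on the sphere, computed from the values of the field at $n$ points. For every configuration of the points its error is $O_p(n^{-1/2})$, with sub-Gaussian tails and constants independent of the configuration. It is asymptotically normal and efficient as soon as the smallest distance between two points is $\exp(-o(\sqrt n))$, and this threshold cannot be improved in general. The bias caused by a first-order correction to the power law can be removed without increasing the asymptotic variance. The rate and the central limit theorem also hold for the smoothness of Mat\'ern fields on closed manifolds and on bounded subsets of $\mathbb R^d$.

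\medskip\noindent\emph{AMS subject classifications:} 62M15, 62M30, 60G60, 42C40.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{dlm}, Durastanti, Lan and Marinucci analysed a needlet Whittle estimator for the spectral index $\alpha_0$ of an isotropic Gaussian field on $\mathbb S^2$ with angular power spectrum $C_l=G_0l^{-\alpha_0}(1+r_l)$. Their main theorem has three parts. If $L$ is the highest observed multipole, the error is $O_p(1/L)$ when $r_l=O(1/l)$; there is a bias of order $1/L$ when $r_l=\kappa/l+O(l^{-2})$; and the limit is a centred Gaussian when $r_l=o(1/l)$. A version based on spherical harmonics is in \cite{dlm0}, and one based on Mexican needlets is in \cite{dl}.

These results take as data exact harmonic or needlet coefficients, each of which is an integral of the field over the whole sphere. In applications, notably to the Cosmic Microwave Background, finitely many directions are observed and large regions are masked. The passage to masked data is argued only informally in \cite{dlm}; for nonparametric spectral estimation with a mask, consistency is proved in \cite{fg}. In addition, the asymptotic variance in \cite{dlm} depends on the needlet window, and the bias is dealt with by a narrow-band estimator whose rate is slower.

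Estimation of a spectral exponent from point values is also a classical question of fixed-domain asymptotics. Stein \cite[Section 6.7]{stein} conjectured the limit law of the maximum likelihood estimator for a periodic Mat\'ern model on a regular grid. Petit \cite{petit} proved asymptotic normality on the circle, and Simas and Wallin \cite{sw} recently proved local asymptotic normality and a central limit theorem for regular grids in a cube. Estimators other than maximum likelihood are studied in \cite{lsw} for particular irregular designs, and in \cite{cas} for continuous or gridded data. For scattered points without noise, the closest result that we know is due to Korte-Stapff, Karvonen and Moulines \cite{kkm}, building on \cite{kar}. They prove consistency, without a rate, for quasi-uniform designs on closed manifolds, and suggest that any sequence of sites should suffice.

The purpose of this paper is to treat all designs. We keep the semiparametric model of \cite{dlm}, without its smoothness requirements on $l\mapsto r_l$. We replace the diagonal approximation of the covariance matrix by the exact matrix of the power law at the observed sites. We then prove the following.
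\begin{itemize}
\item For any $n$ distinct points, $\Prob(\sqrt n|\ah-\alpha_0|>u)\le Ce^{-cu^2}$, with constants independent of the points (Theorem \ref{thm:rate}). Since there are about $L^2$ harmonics of degree at most $L$, this is the rate of \cite{dlm}. The points may avoid any mask, form clusters, or lie on a curve.
\item If the smallest distance $q_n$ between two points satisfies $\log(1/q_n)=o(\sqrt n)$, all three parts of the theorem of \cite{dlm} hold with the efficient variance (Theorem \ref{thm:clt}). The bias can be removed at no asymptotic cost (Theorem \ref{thm:bias}).
\item For $\alpha_0<4$, asymptotic normality can fail when $\log(1/q_n)$ is of order $\sqrt n$ (Proposition \ref{prop:sharp}).
\item The rate and the central limit theorem extend to Mat\'ern fields (Theorem \ref{thm:matern}). In the Gaussian case this confirms the suggestion of \cite{kkm}, and it removes the grid from the Mat\'ern limit theorem of \cite{sw}.
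\end{itemize}
The estimator requires the factorization of $n\times n$ matrices, so it costs more than the needlet one. Measurement noise is not covered.

The use of scattered data approximation for this problem goes back to \cite{kar,kkm}, and the control of the likelihood through moments of its increments follows Ibragimov and Has'minskii \cite{ih}. Three further ingredients replace regularity of the design: a comparison of generalized eigenvalues with packing numbers, a quadratic variation bound for the curve of covariance matrices, and a needlet estimate for the bias.

The paper is organized as follows. Section \ref{sec:fields} describes the model and the sampling scheme, and Section \ref{sec:lik} introduces the estimator. Section \ref{sec:asym} contains the rate and the central limit theorem. Bias correction is the subject of Section \ref{sec:bias}, sharpness and Mat\'ern fields are discussed in Section \ref{sec:further}, and the analytic estimates are proved in the Appendix.

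\section{Spherical Random Fields and Angular Power Spectrum}\label{sec:fields}

Let $\{Y_{lm}\}$ be a real orthonormal basis of spherical harmonics, and let $T=\sum_{l\ge0}\sum_ma_{lm}Y_{lm}$ with independent $a_{lm}\sim\mathcal N(0,C_l)$. Put $\lambda_l=\max(l,1)$, and fix $A=[a_1,a_2]$ with $2<a_1<a_2$.

\begin{condition}\label{c1}
For some $\alpha_0\in A$, $G_0>0$, $c_0\ge1$ and all $l\geq0$,
\[
C_l=G_0\lambda_l^{-\alpha_0}(1+r_l),\qquad |r_l|\le c_0/\lambda_l,\qquad 1+r_l\ge1/c_0 .
\]
\end{condition}

\begin{condition}\label{c2}
Condition \ref{c1} holds, and $lr_l\to\kappa$ for some $\kappa\in\mathbb R$.
\end{condition}

The first assumption corresponds to Condition 2 of \cite{dlm}, and the second covers both Conditions 3 and 4 there. Unless otherwise stated, $c$ and $C$ are positive constants depending only on $a_1,a_2,c_0$, and $\asymp$ denotes two-sided bounds with such constants. We assume that $n$ exceeds a constant $n_0$ of the same kind.

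A \emph{design} is a set $\X=\{x_1,\dots,x_n\}$ of distinct points. Let $q$ be the smaller of $1$ and the least distance between two of them, and put $\tau=1+\log(1/q)$. For $t\ge0$ let $N(t)$ be the largest cardinality of an $e^{-t}$-separated subset of $\X$. Comparing areas gives
\begin{equation}\label{doubling}
1\le N(t)\le Ce^{2t},\qquad N(t)\le N(t+t')\le Ce^{2t'}N(t)\quad(t'\ge0),\qquad N(\tau)=n .
\end{equation}

We identify a sequence $f=(f_l)$ with the corresponding harmonic multiplier. We write $\Lambda=(\log\lambda_l)$, so that $\|\cdot\|_{H^s}=\|e^{s\Lambda}\cdot\|_{L^2}$ is a Sobolev norm. Let $V$ be the span of the point masses $\delta_{x_i}$. For $\mu\in V\setminus\{0\}$ with harmonic coefficients $\mu_{lm}$, set
\[
\|\mu\|_\alpha^2=\sum_{l,m}\lambda_l^{-\alpha}\mu_{lm}^2,\qquad
\langle f\rangle_{\alpha,\mu}=\|\mu\|_\alpha^{-2}\sum_{l,m}f_l\lambda_l^{-\alpha}\mu_{lm}^2 .
\]
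Put $\eta=\min\{1,(a_1-2)/2\}$. Proposition \ref{prop:BJ} gives two inequalities, valid for all $\alpha\in A$. First,
\begin{equation}\label{B}
\langle e^{\eta(\Lambda-t)}\rangle_{\alpha,\mu}\le C\quad\text{if $\mu$ is supported on an $e^{-t}$-separated set, } t\geq0.
\end{equation}
Second, for each integer $t\ge0$ there is a subspace $W_t\subset V$ of codimension at most $CN(t)$, with $W_0=V$, such that
\begin{equation}\label{J}
\langle e^{t-\Lambda}\rangle_{\alpha,\mu}\le C\quad\text{for }\mu\in W_t .
\end{equation}

Define the $n\times n$ matrices
\[
\Sigma_f(\alpha)=\Big(\sum_{l,m}f_l\lambda_l^{-\alpha}Y_{lm}(x_i)Y_{lm}(x_j)\Big)_{i,j},\quad
\Sigma(\alpha)=\Sigma_1(\alpha),\quad
[f]_\alpha=\Sigma(\alpha)^{-1/2}\Sigma_f(\alpha)\Sigma(\alpha)^{-1/2}.
\]
If $v\in\mathbb R^n$ is a unit vector and $\mu=\sum_i(\Sigma(\alpha)^{-1/2}v)_i\delta_{x_i}$, then $\|\mu\|_\alpha=1$ and $v^T[f]_\alpha v=\langle f\rangle_{\alpha,\mu}$. We abbreviate $[f]=[f]_{\alpha_0}$, and use this correspondence at $\alpha_0$ to regard subspaces of $V$ as subspaces of $\mathbb R^n$.

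Scalars stand for multiples of the identity, $\preceq$ is the order of quadratic forms, and $\|\cdot\|_p$ is the Schatten norm. If $-B'\preceq B\preceq B'$, then $\|B\|_2\le\|B'\|_2$ and $\|B\|_\op\le\|B'\|_\op$. For positive definite matrices we put $\mathcal D(B,B')=\|\log(B^{-1/2}B'B^{-1/2})\|_2$. We need two standard facts \cite[Chapters 2 and 6]{bhatia}.
\begin{itemize}
\item As $f\mapsto[f]_\alpha$ is positive and unital, $\psi([f]_\alpha)\preceq[\psi(f)]_\alpha$ for operator convex $\psi$ (the operator Jensen inequality). We use it for $x^2$, $-\log x$ and $1/(1+x)$.
\item $\mathcal D(e^B,e^{B'})\ge\|B-B'\|_2$ for symmetric $B,B'$.
\end{itemize}

For $\alpha<\beta$ in $A$, write the eigenvalues of $\Sigma(\alpha)^{-1}\Sigma(\beta)$ as $e^{-(\beta-\alpha)\nu_i}$, $1\le i\le n$. For $\alpha=\beta$ let the $\nu_i$ be the eigenvalues of $[\Lambda]_\alpha$. We call $\nu_i=\nu_i(\alpha,\beta)=\nu_i(\beta,\alpha)$ the \emph{log-frequencies} of the design. The next Lemma shows that they are always spread out.

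\begin{lemma}\label{lem:count}
There is an integer $\theta$, depending on the design but not on $\alpha,\beta$, with $N(\theta)\asymp n$ and $\frac12\log n-C\le\theta\le\tau$, such that the following hold for all $\alpha,\beta\in A$.

(i) At least $n/2$ of the $\nu_i$ exceed $\theta+1$. For every integer $0\le t\le\theta$, at least $cN(t)$ of them are at most $\theta-c(\theta-t+1)$.

(ii) With $\Upsilon^2=\sum_{t=0}^\theta(\theta-t+1)N(t)$,
\[
\sum_i(\theta-\nu_i)_+^2\asymp\Upsilon^2,\qquad \|[(\theta-\Lambda)_+]_\alpha\|_2\le C\Upsilon,\qquad
\max_{t\le\theta}N(t)(\theta-t+1)^2\le2\Upsilon^2 .
\]

(iii) Let $\phi(z)=z^2$ or $\phi(z)=\log\cosh(z/2)$, and let $z_i=h(\nu_i-\theta)$. For all real $h$ and $y$,
\[
n\phi(y)+\sum_i\phi(z_i)\le C\sum_i\phi(z_i-y).
\]
\end{lemma}

\begin{proof}
Since $-\partial_\gamma\log\|\mu\|^2_\gamma=\langle\Lambda\rangle_{\gamma,\mu}$, the $\nu_i$ are the min-max values on $V$ of the average $\nu(\mu)\ge0$ of $\langle\Lambda\rangle_{\gamma,\mu}$ over $\gamma$ between $\alpha$ and $\beta$. By \eqref{B}, \eqref{J} and Jensen's inequality, there is an integer constant $C_1$ such that
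\begin{equation}\label{nu}
\nu(\mu)\le t+C_1\ \text{ if $\mu$ has $e^{-t}$-separated support},\qquad \nu(\mu)\ge t-C_1\ \text{ on }W_t .
\end{equation}
By \eqref{doubling}, the counting function $F(t)=\#\{i:\nu_i\le t\}$ therefore satisfies
\[
F(t)\le C_2N(t)\quad(t\ge0),\qquad F(t)\ge N(t-C_1)\ge cN(t)\quad(t\ge C_1),
\]
where $C_2\geq1$. Let $\theta$ be the largest integer with $C_2N(\theta+1)\le n/2$. The bounds on $\theta$ and $N(\theta)$ follow from \eqref{doubling}, and $\theta\ge C_1+2$ for $n\ge n_0$.

Part (i) is now immediate for $C_1\le t\le\theta-1$. The cases $t<C_1$ and $t=\theta$ follow from the cases $t=C_1$ and $t=\theta-1$.

The first assertion of (ii) follows in the same way from $\sum_i(\theta-\nu_i)_+^2=2\int_0^\theta(\theta-t)F(t)\,dt$. For the second, note that $(\theta-\Lambda)_+\le\theta-t+e^{t-\Lambda}$ when $t\le\theta$. Thus $[(\theta-\Lambda)_+]_\alpha$ has at most $CN(t)$ eigenvalues above $\theta-t+C$, and none above $\theta$. The third assertion holds because $N$ is nondecreasing.

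For (iii), at least $cn$ of the $z_i$ lie on each side of $0$, whence $\sum_i\phi(z_i-y)\ge cn\phi(y)$. Moreover $\phi$ is convex with $\phi(2z)\le4\phi(z)$, so $\phi(z_i)\le2\phi(z_i-y)+2\phi(y)$.
\end{proof}

From now on $\Lt=\Lambda-\theta$. We also fix an $e^{-\theta}$-separated set $\X_0\subset\X$ with $N(\theta)$ points, and let $V_0$ be the span of its point masses. By \eqref{B} and \eqref{J},
\begin{equation}\label{V0}
\big\langle|\Lt|+e^{\eta\Lt}\big\rangle_{\alpha,\mu}\le C(\theta-t+1)\qquad(\mu\in V_0\cap W_t,\ 0\le t\le\theta).
\end{equation}

\section{A Whittle-like likelihood for sampled data}\label{sec:lik}

We observe $\mathbf T=(T(x_1),\dots,T(x_n))^T$ and fit the working model $C_l=G\lambda_l^{-\alpha}$, which ignores $r_l$. Up to a constant, minus twice its log-likelihood is $\log\det(G\Sigma(\alpha))+\mathbf T^T\Sigma(\alpha)^{-1}\mathbf T/G$. Minimizing over $G>0$ leads to the following.

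\begin{definition}
Let $\widehat G(\alpha)=n^{-1}\mathbf T^T\Sigma(\alpha)^{-1}\mathbf T$. The estimator $\ah$ is any measurable minimizer over $A$ of
\[
\mathcal R_n(\alpha)=\log\widehat G(\alpha)+\frac1n\log\det\Sigma(\alpha),
\]
and $\widehat G=\widehat G(\ah)$.
\end{definition}

The limit theory involves the computable quantities
\[
M(\alpha)=[\Lambda]_\alpha-\tfrac1n\tr[\Lambda]_\alpha,\quad E(\alpha)=[e^{-\Lambda}]_\alpha,\quad
I_n(\alpha)=\tfrac12\|M(\alpha)\|_2^2,\quad m_n(\alpha)=-\frac{\tr E(\alpha)M(\alpha)}{2\sqrt{I_n(\alpha)}} .
\]
We write $M,E,I,m_n$ for their values at $\alpha_0$. The number $I_n(\alpha)$ is the efficient Fisher information for $\alpha$ in the working model when $G$ is unknown. By Lemma \ref{lem:count}, for every design,
\begin{equation}\label{info}
I_n(\alpha)\asymp\|[\Lt]_\alpha\|_2^2\ge c\Upsilon^2\ge cn .
\end{equation}

Put $R=[r]$ and $S=1+R$, so that $\zeta=(G_0\Sigma(\alpha_0))^{-1/2}\mathbf T\sim\mathcal N(0,S)$. By \eqref{J} and \eqref{doubling}, the $i$-th singular values of $R$ and $E$ are at most $Ci^{-1/2}$. Hence
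\begin{equation}\label{S4}
\|R\|_4+\|E\|_4\le C,\qquad \|R\|_1+\|E\|_1\le C\sqrt n .
\end{equation}
The Hilbert--Schmidt norm of $R$ need not stay bounded, so $r_l$ cannot be removed by contiguity.

Throughout, $h=\alpha-\alpha_0$, and we set
\[
\Gamma=[e^{-h\Lt}]=e^{h\theta}\Sigma(\alpha_0)^{-1/2}\Sigma(\alpha)\Sigma(\alpha_0)^{-1/2},\qquad y=-\tfrac1n\log\det\Gamma,\qquad\Omega=e^{-y}\Gamma^{-1}.
\]
Then $\det\Omega=1$, and $\Omega$ has eigenvalues $e^{z_i-y}$, where $z_i=h(\nu_i(\alpha_0,\alpha)-\theta)$. Since $\exp\{\mathcal R_n(\alpha)-\mathcal R_n(\alpha_0)\}=\zeta^T\Omega\zeta/|\zeta|^2$, the estimator minimizes the quadratic form
\[
Q(\alpha)=\zeta^T(\Omega(\alpha)-1)\zeta,\qquad\text{and}\qquad Q(\ah)\le Q(\alpha_0)=0 .
\]
We measure distances between parameters by
\begin{gather*}
\Phi(\alpha)=\log\det\frac{1+\Omega(\alpha)}2=\sum_i\log\cosh\frac{z_i-y}2,\\
D(\alpha,\beta)=\mathcal D(\Gamma(\alpha),\Gamma(\beta))=|\beta-\alpha|\Big(\sum_i(\nu_i(\alpha,\beta)-\theta)^2\Big)^{1/2}.
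\end{gather*}
As $\log\cosh(z/2)\asymp\min(z^2,|z|)$, Lemma \ref{lem:count} gives
\begin{equation}\label{PhiD}
\Phi(\alpha)\ge cn(\alpha-\alpha_0)^2,\qquad D(\alpha_0,\alpha)\le C(1+\Phi(\alpha)),\qquad D(\alpha,\beta)\ge c\Upsilon|\beta-\alpha| .
\end{equation}

\section{Asymptotic properties}\label{sec:asym}

The first result makes no assumption on the design.

\begin{theorem}\label{thm:rate}
Under Condition \ref{c1}, for every $n$, every set of $n$ distinct points and every $u>0$,
\[
\Prob\big(\sqrt n\,|\ah-\alpha_0|>u\big)\le Ce^{-cu^2},
\]
where $c$ and $C$ depend only on $a_1,a_2,c_0$. In particular, $\ah\to\alpha_0$ almost surely along any sequence of designs with $n=1,2,\dots$ points.
\end{theorem}

\begin{proof}
The case $n<n_0$ is trivial, because $A$ is bounded. By \eqref{PhiD} it is enough to show that
\begin{equation}\label{tail}
\Prob(\Phi(\ah)\ge v)\le Ce^{-cv},\qquad v>0 .
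\end{equation}
The argument uses Lemmas \ref{lem:var} and \ref{lem:det}, which follow this proof.

Replace $r_l$ by $0$ for $\lambda_l<2c_0$. The original law of the field has a density with respect to the new one, and this density is bounded in $L^p$ for some $p=p(c_0)>1$. By H\"older's inequality we may thus assume $|r_l|\le1/2$, so that $S^{-1}\succeq2/3$.

Let $\Xi(\alpha)=(S^{-1}-\frac12)+\frac12\Omega(\alpha)$, and let $p_\alpha$ be the density of $\mathcal N(0,\Xi(\alpha)^{-1})$. The density of $\zeta$ is $p_{\alpha_0}$. Define
\[
Z(\alpha)=\frac{p_\alpha(\zeta)}{p_{\alpha_0}(\zeta)}=\det(S\,\Xi(\alpha))^{1/2}e^{-Q(\alpha)/4}.
\]
Lemma \ref{lem:det} and $Q(\ah)\le0$ give
\begin{equation}\label{Zbig}
Z(\ah)\ge ce^{\Phi(\ah)/4}.
\end{equation}

We next bound the increments of $Z$. Adding the same positive matrix to both members of a matrix pencil moves each Rayleigh quotient, and hence each generalized eigenvalue, towards $1$. Centring the logarithms of the eigenvalues decreases their Euclidean norm. Therefore
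\[
\mathcal D(\Xi(\alpha),\Xi(\beta))\le\mathcal D(\Omega(\alpha),\Omega(\beta))\le D(\alpha,\beta).
\]
In suitable coordinates $\Xi(\alpha)=1$ and $\Xi(\beta)=\mathrm{diag}(e^{w_i})$. Let $f_t$ be the centred Gaussian density with precision $\mathrm{diag}(e^{tw_i})$, $0\le t\le1$. Under $f_t$, the score $\partial_t\log f_t$ is distributed as $\frac12\sum_iw_i(1-\xi_i^2)$, with independent standard normal $\xi_i$. Hence $\|\partial_tf_t^{1/4}\|_{L^4(\mathbb R^n)}\le C|w|$, and integration in $t$ yields
\[
\Ex\big|Z(\alpha)^{1/4}-Z(\beta)^{1/4}\big|^4=\int\big|p_\alpha^{1/4}-p_\beta^{1/4}\big|^4\le CD(\alpha,\beta)^4 .
\]

Let $\omega(\alpha,\beta)$ be the supremum of $\sum_kD(\alpha^k,\alpha^{k+1})^2$ over partitions of $[\alpha,\beta]$. This function is superadditive, and $D^2\le\omega\le CD^2$ by Lemma \ref{lem:var}. M\'oricz's inequality \cite{moricz} states that if $\Ex|U_j-U_i|^4\le g(i,j)^2$ for $0\le i<j\le K$, with $g$ superadditive, then $\Ex\max_j|U_j-U_0|^4\le Cg(0,K)^2$ for an absolute constant $C$.

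Let $J_k$ be the smallest interval containing $\{\alpha\in A:\Phi(\alpha)\le k+1\}$. By \eqref{PhiD}, its endpoints are at $D$-distance at most $C(k+1)$ from $\alpha_0$. Apply M\'oricz's inequality to $Z^{1/4}$ on finite grids on each side of $\alpha_0$. Since $Z$ is continuous and $Z(\alpha_0)=1$, we obtain $\Ex\sup_{J_k}Z\le C(k+1)^4$. By \eqref{Zbig} and Markov's inequality,
\[
\Prob(k\le\Phi(\ah)\le k+1)\le C(k+1)^4e^{-k/4}.
\]
Summing over $k$ proves \eqref{tail}.
\end{proof}

For clustered designs the speed of the curve $\alpha\mapsto\Gamma(\alpha)$ may change abruptly. This is why we work with its quadratic variation.

\begin{lemma}\label{lem:var}
For $\alpha^0<\dots<\alpha^K$ in $A$, we have $\sum_{k<K}D(\alpha^k,\alpha^{k+1})^2\le CD(\alpha^0,\alpha^K)^2$.
\end{lemma}

\begin{proof}
Take $\alpha'<\alpha<\alpha''$, and put $B=\log[e^{(\alpha-\alpha')\Lt}]_\alpha$ and $B'=-\log[e^{-(\alpha''-\alpha)\Lt}]_\alpha$. Then $\|B\|_2=D(\alpha',\alpha)$, $\|B'\|_2=D(\alpha,\alpha'')$, and
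\[
D(\alpha',\alpha'')=\mathcal D(e^B,e^{-B'})\ge\|B+B'\|_2 .
\]
The operator Jensen inequality gives $B/(\alpha-\alpha')\succeq[\Lt]_\alpha\succeq B'/(\alpha''-\alpha)$. Writing $B'=B'_+-B'_-$ for the positive and negative parts, we deduce that $\tr BB'_+\ge0$. Moreover $\|B'_-\|_2\le C\Upsilon(\alpha''-\alpha)$ by Lemma \ref{lem:count}(ii). Consequently
\[
D(\alpha',\alpha'')^2\ge D(\alpha',\alpha)^2+D(\alpha,\alpha'')^2-C\Upsilon(\alpha''-\alpha)D(\alpha',\alpha).
\]
Let $D_k=D(\alpha^0,\alpha^k)$ and $D_*=\max_kD_k$. Apply this inequality to the triples $(\alpha^0,\alpha^k,\alpha^{k+1})$ and sum over $k\ge j$. Using \eqref{PhiD}, we get
\[
D_j^2+\sum_{k\ge j}D(\alpha^k,\alpha^{k+1})^2\le D_K^2+C\Upsilon(\alpha^K-\alpha^0)D_*\le D_K^2+CD_KD_* .
\]
Maximizing over $j$ shows that $D_*\le CD_K$. The case $j=0$ is then the claim.
\end{proof}

\begin{lemma}\label{lem:det}
If Condition \ref{c1} holds and $|r_l|\le1/2$, then $\log\det(S\,\Xi(\alpha))\ge\Phi(\alpha)/2-C$ for $\alpha\in A$.
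\end{lemma}

\begin{proof}
Let $\Psi=(\Omega-1)(\Omega+1)^{-1}$. Its eigenvalues are $\tanh((z_i-y)/2)$, so $\|\Psi\|_\op\le1$ and $\|\Psi\|_2^2\le2\Phi$. We have $S\Xi=(1+R\Psi)(1+\Omega)/2$ and $\|R\Psi\|_\op\le1/2$. The logarithmic series gives
\[
\log\det(S\Xi)\ge\Phi+\tr R\Psi-\|R\Psi\|_2^2 .
\]
By \eqref{S4}, $\|R\Psi\|_2^2\le\|R\|_4^2\|\Psi\|_4^2\le C\sqrt\Phi$. It remains to show that $|\tr R\Psi|\le C\sqrt\Phi$.

Write $\Psi=\psi(e^y\Gamma)$, where $\psi(x)=(1-x)/(1+x)$ is operator convex. Let $v$ be a unit vector and $\mu$ the corresponding element of $V$. Then $v^T\Gamma v=e^{-h(\nu(\mu)-\theta)}$, so the scalar and operator Jensen inequalities give
\[
\tanh\frac{h(\nu(\mu)-\theta)-y}2\le v^T\Psi v\le\Big\langle\tanh\frac{h\Lt-y}2\Big\rangle_{\alpha_0,\mu}.
\]
If $v\in V_0\cap W_t$, then \eqref{nu} and \eqref{V0} imply
\[
|v^T\Psi v|\le w_t:=C\min\{1,\ |h|(\theta-t+1)+|y|\}.
\]
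By Lemma \ref{lem:count}(i) and (iii), $N(t)w_t^2\le C\Phi$ for all $t\le\theta$. Proposition \ref{prop:trace} now gives $|\tr R\Psi|\le C\sqrt\Phi$.
\end{proof}

We turn to the limit distribution. Consider a sequence of designs, not necessarily nested, such that
\begin{equation}\label{sep}
\rho_n:=\tau/\sqrt I\longrightarrow0 .
\end{equation}
By \eqref{info}, this holds whenever $\log(1/q)=o(\sqrt n)$.

\begin{theorem}\label{thm:clt}
Let $\alpha_0$ be interior to $A$, and assume \eqref{sep}.

a) Under Condition \ref{c1}, the numbers $\beta_n=-\tr(RM)/(2\sqrt I)$ and $m_n$ are bounded, and
\[
\sqrt I\,(\ah-\alpha_0)-\beta_n\overset d\longrightarrow\mathcal N(0,1),\qquad I_n(\ah)/I\to_p1,\qquad\widehat G\to_pG_0 .
\]

b) Under Condition \ref{c2}, $\beta_n=\kappa m_n+o(1)$.

c) Under Condition \ref{c2} with $\kappa=0$, $\sqrt{I_n(\ah)}\,(\ah-\alpha_0)\overset d\longrightarrow\mathcal N(0,1)$.

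d) The variance cannot be reduced even if it is known that $r_l\equiv0$. Let $\Ex_{n,u}$ refer to the exact power law with $\alpha=\alpha_0+u/\sqrt I$ and $G=G_0e^{y+h\theta}$. Let $w$ be bounded, continuous, even, and nondecreasing on $[0,\infty)$. Then all estimators $\widetilde\alpha_n$ satisfy
\[
\lim_{U\to\infty}\liminf_{n\to\infty}\sup_{|u|\le U}\Ex_{n,u}\,w\big(\sqrt I(\widetilde\alpha_n-\alpha)\big)\ge\Ex\,w(\mathcal N(0,1)),
\]
and equality holds for $\ah$.
\end{theorem}

\begin{proof}
We start with an envelope that will be used repeatedly. Put
\[
g=|\Lt|+e^{\eta(\Lambda-\tau)},\qquad \bar B=[g]+\sqrt{I/n}.
\]
By \eqref{B}, $[e^{\eta(\Lambda-\tau)}]\preceq C$. Also $|\Lt|\le\tau+Ce^{\eta(\Lambda-\tau)}$ and $|\Lt|=\Lt+2(\theta-\Lambda)_+$. Lemma \ref{lem:count}(ii) and \eqref{info} therefore give
\begin{equation}\label{g}
\|[g]\|_\op\le C\tau,\qquad\|[g]\|_2\le C\sqrt I .
\end{equation}
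By \eqref{V0}, Proposition \ref{prop:trace} can be used with $w_t=C(\theta-t+1+\sqrt{I/n})$. It yields
\begin{equation}\label{key}
|\tr[f]B|\le C\sqrt I\qquad\text{whenever }|f|\le e^{-\Lambda}\text{ and }-\bar B\preceq B\preceq\bar B .
\end{equation}
Since $-C\bar B\preceq M\preceq C\bar B$, both $\beta_n$ and $m_n$ are bounded. Note also that $\|M\|_\op\le C\tau$.

Let $\Delta_n=-\zeta^TM\zeta/(2\sqrt I)$, whose mean is $\beta_n$. Then $\Delta_n-\beta_n=-\sum_is_i(\xi_i^2-1)/(2\sqrt I)$, where the $\xi_i$ are independent standard normal and the $s_i$ are the eigenvalues of $S^{1/2}MS^{1/2}$. We have $\max|s_i|\le C\tau=o(\sqrt I)$ and
\[
\|RM\|_2\le\|R\|_4\|M\|_4\le C(\tau\sqrt I)^{1/2}=o(\sqrt I),
\]
so that $\sum_is_i^2=2I(1+o(1))$. By Lyapunov's theorem, $\Delta_n-\beta_n\to\mathcal N(0,1)$.

Put $\widehat u=\sqrt I(\ah-\alpha_0)$ and fix $U$. By Lemma \ref{lem:local} below, $D(\alpha_0,\alpha_0\pm U/\sqrt I)\ge\|\log\Omega\|_2\ge U$ for large $n$. On the event $|\widehat u|\ge U$, Lemma \ref{lem:var} and \eqref{PhiD} then imply $\Phi(\ah)\ge cU-1$. Hence $\widehat u$ is tight by \eqref{tail}, and the expansion of Lemma \ref{lem:local} shows that
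\[
\widehat u=\Delta_n+o_p(1).
\]
The same Lemma gives $I_n(\ah)/I\to_p1$. Finally $\widehat G(\alpha)/G_0=e^{h\theta}\zeta^T\Gamma^{-1}\zeta/n$. At $\alpha=\ah$ this tends to $1$ in probability, because $h\theta\to_p0$, $\|\Gamma-1\|_\op\to_p0$ and $|\zeta|^2/n\to_p1$. This proves a).

For b), given $\delta>0$, write $r-\kappa e^{-\Lambda}=f+f'$, where $f$ has finite support and $|f'|\le\delta e^{-\Lambda}$. The trace norm of $[f]$ is bounded in $n$, so $\tr[f]M=O(\tau)=o(\sqrt I)$. By \eqref{key}, $|\tr[f']M|\le C\delta\sqrt I$. This proves b), and c) follows.

In d), $\zeta$ has precision matrix $\Omega$, whose determinant is $1$. The log-likelihood ratio with respect to $u=0$ is thus
\[
-Q(\alpha)/2=u\Delta_n-u^2/2+o_p(1),
\]
uniformly for bounded $u$. The family is locally asymptotically normal with unit information, and the inequality is the local asymptotic minimax theorem \cite[Theorem 8.11]{vdv}. Equality for $\ah$ follows from $\widehat u=\Delta_n+o_p(1)$ and Le Cam's third lemma.
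\end{proof}

\begin{lemma}\label{lem:local}
Assume Condition \ref{c1} and \eqref{sep}, with $\alpha_0$ interior to $A$. For every $U$, uniformly in $\alpha=\alpha_0+u/\sqrt I$ with $|u|\le U$,
\begin{gather*}
Q(\alpha)=u^2-2u\Delta_n+o_p(1),\qquad\|\log\Omega\|_2^2=2u^2+o(1),\\
\|\Gamma-1\|_\op\to0,\qquad I_n(\alpha)/I\to1 .
\end{gather*}
\end{lemma}

\begin{proof}
Constants may now depend on $U$, and derivatives are taken in $h$. Note that $|h|\tau\le C\rho_n$ and $h\to0$. Treating the ranges $\Lambda\le2\tau$ and $\Lambda>2\tau$ separately, we find that for large $n$
\begin{equation}\label{env}
|\Lt|^ke^{|h\Lt|}\le C\tau^{k-1}g\quad(k=1,2),\qquad[e^{|h\Lt|}]\preceq C .
\end{equation}
By \eqref{g} it follows that
\begin{equation}\label{der}
\|\Gamma^{(k)}\|_\op\le C\tau^k,\qquad\|\Gamma^{(k)}\|_2\le C\tau^{k-1}\sqrt I\qquad(k=1,2).
\end{equation}
In particular $\|\Gamma-1\|_\op\le C\rho_n$ and $\|\Gamma-1\|_2\le C$. From $y'=-n^{-1}\tr\Gamma^{-1}\Gamma'$ we obtain
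\begin{equation}\label{y}
|y'|\le C\min(\tau,\sqrt{I/n}),\qquad|y''|\le C\tau\sqrt{I/n}.
\end{equation}
By the product rule, $\Omega$ also satisfies \eqref{der}. Its derivative at $h=0$ is $M$.

Put $B=\Omega-1-hM$, so that $Q=-2u\Delta_n+\zeta^TB\zeta$ and $\|B\|_2\le C\rho_n$. The variance of $\zeta^T\Omega''\zeta$ is at most $C\tau^2I$. Taylor's formula with integral remainder therefore gives
\[
\Ex\sup_{|u|\le U}|\zeta^TB\zeta-\tr SB|\le C\,\frac{U^2}I\,\tau\sqrt I\le C\rho_n .
\]
We have $\|\Omega-1\|_2^2=2u^2+o(1)$ and $\|\Omega-1\|_\op\to0$. This proves the assertion on $\log\Omega$. It also shows that $\tr B=\tr(\Omega-1-\log\Omega)=u^2+o(1)$.

To complete the expansion we show that $\tr RB\to0$. Write $B=B_1+B_2$, with
\[
B_1=(\Omega-1)^2\Omega^{-1},\qquad B_2=1-\Omega^{-1}-hM .
\]
The matrix $B_1$ has bounded trace norm and vanishing operator norm, so $|\tr RB_1|\le\|R\|_4\|B_1\|_{4/3}\to0$. Next, with $z=y-h\Lt$,
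\[
B_2=-[e^z-1-z]-(y-hy'(0)).
\]
By \eqref{y}, both $y^2$ and $|y-hy'(0)|$ are at most $C\rho_n/\sqrt n$. Using $0\le e^z-1-z\le z^2e^{|z|}$ and \eqref{env}, we get $\pm B_2\preceq C\rho_n\bar B/\sqrt I$. Hence $|\tr RB_2|\le C\rho_n$ by \eqref{key}.

Finally, the polar decomposition of $\Sigma(\alpha_0)^{-1/2}\Sigma(\alpha)^{1/2}$ provides an orthogonal matrix $O$ such that
\begin{equation}\label{polar}
O[f]_\alpha O^T=\Gamma^{-1/2}[fe^{-h\Lt}]\Gamma^{-1/2}\qquad\text{for all }f .
\end{equation}
Thus $OM(\alpha)O^T=\Gamma^{-1/2}M_h\Gamma^{-1/2}$, where $M_h=[(\Lt-y')e^{-h\Lt}]=-\Gamma'-y'\Gamma$. By \eqref{env} and \eqref{y},
\begin{equation}\label{Mh}
\pm(M_h-M)\preceq C\rho_n\bar B .
\end{equation}
Therefore $\|M_h-M\|_2=o(\sqrt I)$, and $I_n(\alpha)/I\to1$.
\end{proof}

\begin{remark}
Suppose that $q\ge cn^{-1/2}$, as for the pixels of a regular pixelization that lie outside a fixed mask. Then $\nu_i\le\tau+C_1$ and $F(t)\le Ce^{2t}$ give $I\le Ce^{2\tau}\le Cn$. Hence $I\asymp n$, and by d) the rate in Theorem \ref{thm:rate} cannot be improved for any such sequence of designs.
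\end{remark}

\begin{remark}
The full-sky needlet coefficients used in \cite{dlm} are equivalent to the $a_{lm}$ with $1<l<L$. If $V$ is taken to be the span of these harmonics, $\ah$ becomes the harmonic Whittle estimator of \cite{dlm0}. The proofs apply with $\tau=\log L$ and with $N(t)$ equal to the number of observed harmonics of degree at most $2e^t$. Indeed, \eqref{B} and \eqref{J} are then obvious, and Proposition \ref{prop:needlet} reduces to $ne^{-2\theta}\le C$. Riemann sums give $I\sim L^2/8$ and $m_n\to\sqrt2$, so that $L(\ah-\alpha_0)\to\mathcal N(4\kappa,8)$. This is the benchmark variance of \cite{dlm0}.
\end{remark}

\section{Bias-corrected estimates}\label{sec:bias}

When $\kappa\ne0$, the limit in Theorem \ref{thm:clt} contains the unknown shift $\kappa m_n$. We estimate this shift from the same data, without discarding any frequency.

\begin{definition}
With $\widehat\zeta=(\widehat G\,\Sigma(\ah))^{-1/2}\mathbf T$, the \emph{bias-corrected estimator} is
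\[
\ah^{\,\mathrm{bc}}=\ah-\frac{\widehat\kappa\,m_n(\ah)}{\sqrt{I_n(\ah)}},\qquad\text{where}\quad
\widehat\kappa=\frac{\widehat\zeta^{\,T}E(\ah)\widehat\zeta-\tr E(\ah)}{\|E(\ah)\|_2^2}.
\]
\end{definition}

\begin{theorem}\label{thm:bias}
Assume Condition \ref{c2} and \eqref{sep}, with $\alpha_0$ interior to $A$. Then, for every $\kappa$,
\[
\sqrt{I_n(\ah)}\,(\ah^{\,\mathrm{bc}}-\alpha_0)\overset d\longrightarrow\mathcal N(0,1).
\]
\end{theorem}

\begin{proof}
By Theorem \ref{thm:clt} we must show that $\widehat\kappa m_n(\ah)-\kappa m_n\to_p0$. By tightness it suffices to obtain estimates that are uniform in $|h|\le U/\sqrt I$.

Let $E_h=[e^{-\Lambda-h\Lt}]$ and $K_h=\Gamma^{-1}E_h\Gamma^{-1}$. Splitting at $\Lambda=2\tau$ gives
\begin{equation}\label{Eh}
|\partial_he^{-\Lambda-h\Lt}|\le C(\tau e^{-\Lambda}+e^{-\tau}).
\end{equation}
Recall that $\sqrt n\,e^{-\tau}\le C$. Also $\|E\|_2\ge c$, by \eqref{B} applied to one point mass. It follows that
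\[
\|E_h\|_4\le C,\qquad\|K_h\|_1\le C\sqrt n,\qquad\|\partial_hK_h\|_2\le C\tau\|E\|_2,\qquad\|K_h-E\|_2\le C\rho_n\|E\|_2 ,
\]
and, by \eqref{polar}, that $\|E(\alpha)\|_2/\|E\|_2\to1$.

We first consider $m_n$. By \eqref{polar}, $\tr E(\alpha)M(\alpha)=\tr E_h\Gamma^{-1}M_h\Gamma^{-1}$. Deleting the two factors $\Gamma^{-1}$ changes this trace by at most
\[
C\|E_h\|_4\|\Gamma^{-1}-1\|_2\|M_h\|_4\le C(\tau\sqrt I)^{1/2}=o(\sqrt I).
\]
By \eqref{Eh}, $E_h-E=[f]+[f']$ with $|f|\le C\rho_ne^{-\Lambda}$ and $\|[f']\|_2\le C|h|$. Then \eqref{key} and \eqref{Mh} give $\tr E_hM_h=\tr EM+o(\sqrt I)$. Hence $m_n(\ah)-m_n\to_p0$.

We next consider $\widehat\kappa$. Its numerator is the value at $\ah$ of
\[
\zeta^TK_h\zeta/\widehat g-\tr K_h\Gamma,\qquad \widehat g=\zeta^T\Gamma^{-1}\zeta/n=e^y(|\zeta|^2+Q)/n .
\]
By \eqref{S4}, \eqref{y} and Lemma \ref{lem:local}, $\widehat g=1+O_p(n^{-1/2})$. Writing $K_h$ as $E$ plus the integral of its derivative shows that $\zeta^TK_h\zeta=\tr K_hS+O_p(\|E\|_2)$, uniformly in $h$. In particular this form is $O_p(\sqrt n)$, so replacing $\widehat g$ by $1$ costs $O_p(1)$. Since $\|\Gamma-1\|_2\le C$ and $\|R\|_2\le C\|E\|_2$, the numerator equals
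\[
\tr ER+O_p(\|E\|_2)+o_p(\|E\|_2^2).
\]

By passing to subsequences we may distinguish two cases. If $\|E\|_2\to\infty$, the decomposition of $r$ used in Theorem \ref{thm:clt} b) gives $\tr ER=(\kappa+o(1))\|E\|_2^2$. Then $\widehat\kappa\to_p\kappa$, while $m_n$ is bounded. If $\|E\|_2$ is bounded, then $\widehat\kappa=O_p(1)$, and $m_n\to0$ by Proposition \ref{prop:thin}. The claim follows in both cases.
\end{proof}

\section{Sharpness and Mat\'ern fields}\label{sec:further}

We first show that $o(\sqrt n)$ cannot be replaced by $O(\sqrt n)$ in the condition on $\log(1/q)$.

\begin{proposition}\label{prop:sharp}
Let $\alpha_0\in(2,4)$ be interior to $A$, let $r_l\equiv0$, and let $c'>0$. There are designs with $q=e^{-c'\sqrt n}$ such that $\sqrt n(\ah-\alpha_0)$ converges along a subsequence to a non-degenerate, non-Gaussian law.
\end{proposition}

\begin{proof}
Take $n-1$ points with separation at least $cn^{-1/2}$, and mark with a superscript $\circ$ the objects attached to them. Thus $I^\circ\asymp n$ and $\theta^\circ=O(\log n)$. Add a point $x_n$ at distance $q$ from $x_1$, and put $\mu=\delta_{x_n}-\delta_{x_1}$ and $t_n=c'\sqrt n$. With $P_l$ the Legendre polynomials,
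\[
\|\mu\|_\alpha^2=\sum_l\lambda_l^{-\alpha}\,\frac{2l+1}{2\pi}\,(1-P_l(\cos q))\asymp q^{\alpha-2},
\]
locally uniformly in $\alpha\in(2,4)$. Hence $\langle e^{\delta|\Lambda-t_n|}\rangle_{\alpha,\mu}\le C$ for some $\delta>0$ and all $\alpha$ near $\alpha_0$.

On $V^\circ$ we have $\langle e^{\eta\Lambda}\rangle\le Cn^{\eta/2}$ by \eqref{B}. Splitting the inner product at $\Lambda=t_n/2$ shows that all correlations between $\mu$ and $V^\circ$ are $O(e^{-c\sqrt n})$, uniformly for $\alpha$ near $\alpha_0$. Up to this relative error, the covariance matrix is block diagonal for the decomposition $V=V^\circ\oplus\mathbb R\mu$. In addition, $\log(\|\mu\|^2_{\alpha_0}/\|\mu\|_\alpha^2)=h(t_n+O(1))$.

Pass to a subsequence along which $t_n/\sqrt{I^\circ}\to a\in(0,\infty)$, and take $h=u/\sqrt{I^\circ}$. Let $\xi$ be the standardized increment $T(x_n)-T(x_1)$. The block structure gives, locally uniformly in $u$,
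\[
Q=Q^\circ-au+(e^{au}-1)\xi^2+o_p(1).
\]
By Lemma \ref{lem:local}, $Q$ converges in law to $u^2-2u\xi'-au+(e^{au}-1)\xi^2$, with independent standard normal $\xi,\xi'$. This function is strictly convex, and Theorem \ref{thm:rate} gives tightness. So $\sqrt{I^\circ}(\ah-\alpha_0)$ converges to its minimizer $u^*$, whose distribution function is
\[
\Prob(u^*\le u)=\Prob\big(\xi'+a/2\le u+a\xi^2e^{au}/2\big).
\]
As $u\to-\infty$ this is asymptotically equivalent to $\Prob(\xi'+a/2\le u)$, as one sees by splitting at $\xi^2=e^{a|u|/2}$. The only Gaussian law with this left tail is $\mathcal N(a/2,1)$. But $u^*<\xi'+a/2$ almost surely, so $u^*$ is not Gaussian.
\end{proof}

The sphere played a specific role only in the treatment of $r_l$. Fix an inverse range $k_0>0$, and let the sites lie in a set $\mathcal M$ of one of two kinds:
\begin{itemize}
\item a closed Riemannian manifold of dimension $d$, with $\Lambda=\frac12\log(1-\Delta/k_0^2)$;
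\item a bounded subset of $\mathbb R^d$, with $\Lambda$ the Fourier multiplier $\frac12\log(1+|\xi|^2/k_0^2)$.
\end{itemize}
Then $Ge^{-\alpha\Lambda}$ is the covariance operator of the Mat\'ern field with smoothness $(\alpha-d)/2$. Take a compact interval $A\subset(d,\infty)$, and define $\ah$ and $I_n$ from this family.

\begin{theorem}\label{thm:matern}
Suppose that the law on $\mathcal M$ of a centred Gaussian field is equivalent to the Mat\'ern law with parameters $(G_0,\alpha_0)$, $\alpha_0\in A$. Then the bound of Theorem \ref{thm:rate} holds for every design, with constants independent of the design. If $\alpha_0$ is interior to $A$ and \eqref{sep} holds, in particular if $\log(1/q)=o(\sqrt n)$, then
\[
\sqrt{I_n(\ah)}\,(\ah-\alpha_0)\overset d\longrightarrow\mathcal N(0,1).
\]
Part d) of Theorem \ref{thm:clt} holds in the Mat\'ern family.
\end{theorem}

\begin{proof}
The inequalities \eqref{doubling} hold with exponent $d$ in place of $2$, and $\|e^{s\Lambda}\cdot\|_{L^2}$ is equivalent to the usual $H^s$ norm. The proof of Proposition \ref{prop:BJ} uses only these norms and local coordinates. It applies with $\eta=\min\{1,(a_1-d)/2\}$, with $\varepsilon^{2s-d}$ in \eqref{MZ}, with Sobolev's inequality of an integer order larger than $d/2$, and with radii capped at a small constant. Lemmas \ref{lem:count} and \ref{lem:var} follow, with $\theta\ge d^{-1}\log n-C$.

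Under the Mat\'ern law itself $R=0$. The proofs of Section \ref{sec:asym} then use neither \eqref{S4} nor Proposition \ref{prop:trace}, and they give all the assertions.

By the Feldman--H\'ajek theorem, the density of an equivalent Gaussian law belongs to $L^p$ for some $p>1$. The tail bound therefore transfers by H\"older's inequality, and all $o_p(1)$ terms remain negligible. Lastly, $\Delta_n$ is a centred quadratic form in the driving white noise, with operator norm $O(\rho_n)$. Deleting finitely many coordinates of the noise changes it by $o(1)$ in $L^2$. Approximating the density in $L^1$ by functions of finitely many coordinates shows that $\Delta_n\to\mathcal N(0,1)$ under the equivalent law as well.
\end{proof}

For $d\le3$, Mat\'ern laws with the same smoothness and the same leading spectral coefficient are equivalent \cite{zhang,kkm}. In these dimensions Theorem \ref{thm:matern} is therefore valid whatever fixed range is used in the likelihood.

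\appendix
\section{Auxiliary Results}

We denote by $\B(x,\varepsilon)$ the open cap with centre $x$ and radius $\varepsilon$. On caps of radius at most $1$, polynomials are understood in normal coordinates. We use the Bramble--Hilbert lemma \cite[Chapter 4]{bs} in the following form. For $k\geq2$ and $f\in H^k$ on a cap of radius $\varepsilon$, there is a polynomial $p$ of degree less than $k$ such that, on the cap,
\[
\|f-p\|_{H^j}\le C\varepsilon^{k-j}\|f\|_{H^k}\quad(j\le k),\qquad\sup|f-p|\le C\varepsilon^{k-1}\|f\|_{H^k}.
\]
The first two Propositions are versions of standard inequalities of scattered data approximation; compare \cite{nww}.

\begin{proposition}\label{prop:BJ}
The inequalities \eqref{B} and \eqref{J} hold. Moreover, let $\mathcal Z$ be $\varepsilon$-separated, with $\varepsilon\le1$, and let $s>1$. If $f\in H^s$ contains only multipoles with $\lambda_l>1/\varepsilon$, then
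\begin{equation}\label{MZ}
\sum_{z\in\mathcal Z}f(z)^2\le C_s\,\varepsilon^{2s-2}\|f\|^2_{H^s},
\end{equation}
where $C_s$ is locally bounded in $s$.
\end{proposition}

\begin{proof}
Let $f$ have degree at most $K$, where $K\ge1/\varepsilon$. Sobolev's inequality on the disjoint caps $\B(z,1/(2K))$ gives
\[
\sum_zf(z)^2\le C\sum_{j\le2}K^{2-2j}\|f\|_{H^j}^2\le CK^2\|f\|_{L^2}^2 .
\]
The triangle inequality over dyadic blocks of multipoles then gives \eqref{MZ}.

Let $\varepsilon=e^{-t}$ and $\mu=\sum_{z\in\mathcal Z}v_z\delta_z$. Choose smooth bumps $\varphi_z$ at scale $\varepsilon$, with disjoint supports and $\varphi_z(z)=1$, and put $f=\sum_zv_z\varphi_z$. Then $\|f\|_{H^s}\le C\varepsilon^{1-s}|v|$, for integer $s$ directly and for other $s$ by H\"older's inequality. From $|v|^2=\langle\mu,f\rangle$ we get $\varepsilon^{\alpha-2}|v|^2\le C\|\mu\|_\alpha^2$. The dual of \eqref{MZ}, with $s=(\alpha-\eta)/2$, now gives
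\[
\sum_{\lambda_l>1/\varepsilon}\sum_m\lambda_l^{\eta-\alpha}\mu_{lm}^2\le C\varepsilon^{\alpha-\eta-2}|v|^2\le C\varepsilon^{-\eta}\|\mu\|_\alpha^2 .
\]
The remaining multipoles contribute at most $\varepsilon^{-\eta}\|\mu\|^2_\alpha$. This proves \eqref{B}.

The case $t=0$ of \eqref{J} is trivial. For $t\ge1$, fix an integer $k\ge a_2/2$. Take a smooth partition of unity $\{\varphi_i\}$ subordinate to caps of radius $\varepsilon=e^{-t}$ with bounded overlap, with derivatives of order $j$ bounded by $C_j\varepsilon^{-j}$. At most $CN(t)$ of the caps meet $\X$. Let $W_t$ consist of the $\mu\in V$ that annihilate $\varphi_ip$ for every $i$ and every polynomial $p$ of degree at most $k$. Its codimension is at most $CN(t)$.

For $\mu\in W_t$ and $f\in H^{k+1}$, with Bramble--Hilbert polynomials $p_i$,
\[
|\langle\mu,f\rangle|=\Big|\Big\langle\mu,\sum_i\varphi_i(f-p_i)\Big\rangle\Big|\le C\varepsilon\|\mu\|_{2k}\|f\|_{H^{k+1}}.
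\]
Thus $\|\mu\|_{2k+2}\le C\varepsilon\|\mu\|_{2k}$. Since $\alpha\mapsto\log\|\mu\|_\alpha$ is convex, for $\alpha\le2k$ we have
\[
\langle e^{-\Lambda}\rangle_{\alpha,\mu}=\frac{\|\mu\|^2_{\alpha+1}}{\|\mu\|^2_\alpha}\le\frac{\|\mu\|_{2k+2}}{\|\mu\|_{2k}}\le C\varepsilon .\qedhere
\]
\end{proof}

In the rest of the Appendix, $s=\alpha_0/2>1$, and $d_0$ is the distance from $\X_0$.

\begin{proposition}\label{prop:zeros}
There is a constant $C_3\geq2$ with the following property. Let $f\in H^s$ vanish on $\X_0$, let $\varepsilon\le1/C_3$, and suppose that $d_0\le\varepsilon$ on $\B(x,\varrho+C_3\varepsilon)$. Then $\|f\|_{L^2(\B(x,\varrho))}\le C\varepsilon^s\|f\|_{H^s}$.
\end{proposition}

\begin{proof}
Write $f=f_1+f_2$, where $f_1$ contains the multipoles with $\lambda_l\le1/\varepsilon$, and fix an integer $k\ge a_2/2$. Let $\mathcal Z$ be a maximal $\varepsilon$-separated subset of $\X_0$. Cover $\B(x,\varrho)$ by caps $\B'$ of radius $C_3\varepsilon$, centred in it and with bounded overlap.

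Every point of $\B'$ lies within $4\varepsilon$ of $\mathcal Z\cap\B'$. If $C_3$ is large, Markov's polynomial inequality therefore gives $\sup_{\B'}|p|\le2\max_{\mathcal Z\cap\B'}|p|$ for polynomials $p$ of degree less than $k$. By the Bramble--Hilbert lemma,
\[
\|f_1\|^2_{L^2(\B')}\le C\varepsilon^2\sum_{z\in\mathcal Z\cap\B'}f_1(z)^2+C\varepsilon^{2k}\|f_1\|^2_{H^k(\B')}.
\]
Sum over the caps. Since $f_1=-f_2$ on $\mathcal Z$, the first terms are controlled by \eqref{MZ}. To conclude, use $\|f_1\|_{H^k}\le\varepsilon^{s-k}\|f\|_{H^s}$ and $\|f_2\|_{L^2}\le\varepsilon^s\|f\|_{H^s}$.
\end{proof}

Let $\Pi_0$ be the orthogonal projection of $\mathbb R^n$ onto $V_0$, and let $\Pi_1=1-\Pi_0$. The trace of $[e^{-2\Lambda}]$ can be of order $\log n$. The next result shows that all but a bounded part of it is carried by $V_0$.

\begin{proposition}\label{prop:needlet}
For every design, $\tr\Pi_1[e^{-2\Lambda}]\le C$.
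\end{proposition}

\begin{proof}
The trace equals $\tr Pe^{-2\Lambda}$, where $P$ is the orthogonal projection of $L^2(\mathbb S^2)$ onto $e^{-s\Lambda}V\ominus e^{-s\Lambda}V_0$. The multipole $l=0$ contributes at most $1$. The multipoles $l>e^\theta/2$ contribute at most $4ne^{-2\theta}\le C$.

For the others we use needlets \cite{npw}. Let $b$ be smooth and supported in $[1/2,2]$, with $\sum_{j\ge0}b^2(l/2^j)=1$ for $l\ge1$. Put $\ell=2^{-j}$ and
\[
\psi_{jx}=\ell\sum_lb(l\ell)\sum_mY_{lm}(x)Y_{lm},\qquad\text{so that}\quad\|\psi_{jx}\|_{L^2}\le C .
\]
The operator $\int\psi_{jx}\otimes\psi_{jx}\,dx$ is the multiplier $\ell^2b^2(l\ell)$. It is therefore enough to prove that
\begin{equation}\label{carleson}
\sum_{j\geq0:\ 2^j\le e^\theta}\int_{\mathbb S^2}\|P\psi_{jx}\|_{L^2}^2\,dx\le C .
\end{equation}

Let $\widetilde\psi$ be defined like $\psi_{jx}$, with any smooth window supported in $[1/2,2]$. By \cite{npw}, $|\widetilde\psi(x')|\le C_p\ell^{-1}(1+d(x,x')/\ell)^{-p}$ for every $p$, where $d$ is the geodesic distance and $C_p$ depends on finitely many derivatives of the window. Applying this to powers of the Laplacian $\Delta$ and using interior elliptic estimates gives the same bound for derivatives of order $i$, with an additional factor $\ell^{-i}$.

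For $K\ge1$, let $\chi$ be a cut-off equal to $1$ on $\B(x,K\ell/2)$ and supported in $\B(x,K\ell)$, with derivatives of order $i$ bounded by $C_i\ell^{-i}$. We take $\chi=1$ if $K\ell>\pi$. Then, for $\sigma\geq0$,
\begin{equation}\label{loc}
\|(1-\chi)\widetilde\psi\|_{H^\sigma}\le C_{p,\sigma}\,\ell^{-\sigma}K^{-p}.
\end{equation}

Let $v$ be a unit vector in the range of $P$. We bound $\langle v,\psi_{jx}\rangle$ in two ways. First, $v=e^{-s\Lambda}\mu$ with $\mu\in V$, and $e^{-s\Lambda}\psi_{jx}=\ell^s\widetilde\psi$ for a suitable window. If $\B(x,K\ell)$ does not meet $\X$, then \eqref{loc} gives
\begin{equation}\label{far}
|\langle v,\psi_{jx}\rangle|=\ell^s|\langle\mu,(1-\chi)\widetilde\psi\rangle|\le C_pK^{-p}.
\end{equation}
Second, $f=e^{-s\Lambda}v$ has unit $H^s$ norm and vanishes on $\X_0$. For an integer $k\ge s/2$ we have $e^{s\Lambda}\psi_{jx}=\ell^{2k-s}\Delta^k\widetilde\psi$, now with the window $(-1)^ku^{s-k}(u+\ell)^{-k}b(u)$. Write $\widetilde\psi=\chi\widetilde\psi+(1-\chi)\widetilde\psi$ and use \eqref{loc} with $\sigma=2k-s$. This gives
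\begin{equation}\label{near}
|\langle v,\psi_{jx}\rangle|=|\langle f,e^{s\Lambda}\psi_{jx}\rangle|\le C\ell^{-s}\|f\|_{L^2(\B(x,K\ell))}+C_pK^{-p}.
\end{equation}

Put $\gamma=(a_1-2)/4$, so that $1+\gamma<a_1/2\le s$, and fix $p\ge a_2/(2\gamma)$. For $0<\delta\le1/C_3$ take $K=\delta^{-\gamma}$. Suppose that $\|P\psi_{jx}\|_{L^2}>C_4\delta^s$, where $C_4$ is a sufficiently large constant.

By \eqref{far}, $\B(x,K\ell)$ meets $\X$. Hence $d_0(x)\le K\ell+e^{-\theta}\le2K\ell$. By \eqref{near} and Proposition \ref{prop:zeros} with $\varepsilon=\delta\ell$, there is $x'\in\B(x,2K\ell)$ with $d_0(x')>\delta\ell$. It follows that
\[
\B(x',\delta\ell/2)\subset\B(x,3K\ell)\cap\mathcal E_j,\qquad\text{where}\quad\mathcal E_j=\{\delta\ell/2\le d_0\le5K\ell\}.
\]
By Fubini's theorem, the set of such $x$ has area at most $C(K/\delta)^2|\mathcal E_j|$. Each point of the sphere belongs to at most $C\log(1/\delta)$ of the sets $\mathcal E_j$. Therefore
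\begin{equation}\label{level}
\sum_j\big|\{x:\|P\psi_{jx}\|_{L^2}>C_4\delta^s\}\big|\le C\delta^{-2-2\gamma}\log(1/\delta)\,\Big|\bigcup_j\mathcal E_j\Big| .
\end{equation}
The last area is at most $4\pi$. Multiply by $\delta^{2s}$ and sum over dyadic $\delta$. The series converges because $s>1+\gamma$, and \eqref{carleson} follows.
\end{proof}

\begin{proposition}\label{prop:trace}
Let $w_0,\dots,w_\theta>0$ satisfy $w_t/2\le w_{t+1}\le w_t$, and put $w_*=\max_t\sqrt{N(t)}\,w_t$. Let $B$ be symmetric, with $|v^TBv|\le w_t$ for all unit vectors $v\in V_0\cap W_t$ and all $t\le\theta$. If $|f|\le e^{-\Lambda}$, then
\[
|\tr[f]B|\le C(\|B\|_2+w_*).
\]
\end{proposition}

\begin{proof}
Since $[f]^2\preceq[f^2]$, we have $\|[f]\Pi_1\|_2^2\le\tr\Pi_1[f^2]$. Hence
\begin{equation}\label{split}
|\tr[f]B|\le2\big(\tr\Pi_1[f^2]\big)^{1/2}\|B\|_2+|\tr[f]\Pi_0B\Pi_0| .
\end{equation}
The first term is at most $C\|B\|_2$ by Proposition \ref{prop:needlet}.

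For $i>CN(t)$, the $i$-th singular value of $[f]$ is at most $Ce^{-t}$, and that of $\Pi_0B\Pi_0$ is at most $w_t$. For $t=0$ these bounds hold for every $i$. By von Neumann's trace inequality, \eqref{doubling} and $n\le CN(\theta)$, the second term in \eqref{split} is at most
\[
C\sum_{t=0}^\theta N(t)e^{-t}w_t\le C\sum_{t=0}^\theta\min\Big(e^tw_t,\ \frac{w_*^2}{e^tw_t}\Big).
\]
The sequence $e^tw_t$ grows by a factor of at least $e/2>1$ at each step, so the last sum is at most $Cw_*$.
\end{proof}

\begin{proposition}\label{prop:thin}
If \eqref{sep} holds and $\|E\|_2$ is bounded, then $m_n\to0$.
\end{proposition}

\begin{proof}
Here constants may depend on $\sup_n\|E\|_2$. By \eqref{B} and Jensen's inequality, $E$ has at least $N(t)$ eigenvalues larger than $ce^{-t}$. Hence $\sum_tN(t)e^{-2t}\le C$, and \eqref{doubling} gives
\[
N(t)e^{-2t}\le C/(1+t).
\]
In particular $ne^{-2\theta}\to0$, and the area of the $\varepsilon$-neighbourhood of $\X$ tends to $0$ with $\varepsilon$, uniformly in $n$.

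Fix $t_0\geq1$ and let $f=e^{-\Lambda}\mathbf 1_{\Lambda>t_0}$. As in Theorem \ref{thm:clt} b), $\tr(E-[f])M=o(\sqrt I)$. We apply \eqref{split} to $f$ and $B=M$, with the weights used for \eqref{key}, for which $w_*\le C\sqrt I$.

In the proof of Proposition \ref{prop:needlet}, only the levels $2^j\ge e^{t_0}/2$ now occur. For these, $\mathcal E_j$ lies in the $10Ke^{-t_0}$-neighbourhood of $\X$. Dominated convergence in the series obtained from \eqref{level} gives
\[
\lim_{t_0\to\infty}\limsup_{n\to\infty}\tr\Pi_1[f^2]=0 .
\]
Since $\|[f]\|_\op\le e^{-t_0}$, the second term in \eqref{split} is at most
\[
C\sum_{t<t_0}\frac{w_*e^{t-t_0}}{\sqrt{1+t}}+C\sum_{t_0\le t\le\theta}\min\Big(\frac{e^tw_t}{t_0},\ \frac{w_*^2}{e^tw_t}\Big)\le\frac{Cw_*}{\sqrt{t_0}} .
\]
Let $n\to\infty$ and then $t_0\to\infty$.
\end{proof}

\end{document}
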